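\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title[A Uniqueness Criterion for Boundary Blow-up]
{A Uniqueness Criterion for Boundary Blow-up Solutions of Elliptic Equations with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a uniformly elliptic operator $L$ in nondivergence form with measurable coefficients, we characterize the bounded domains in which a boundary blow-up solution of $Lu=u_+^p$, $p>1$, or of $Lu=e^{au}$, $a>0$, is unique. The condition is that deleting the irregular boundary points does not lower a certain capacity of any portion of the complement. In particular, uniqueness holds in every domain which is regular for the Dirichlet problem.
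\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of $\Real^n$, $n\ge2$, and
\[
L=L_0-c,\qquad L_0=a^{ij}D_{ij}+b^iD_i .
\]
The coefficients are measurable on $\Real^n$, and for some positive $\lambda,\Lambda,K$,
\begin{equation}\label{coef}
a^{ij}=a^{ji},\quad \lambda|\xi|^2\le a^{ij}\xi_i\xi_j\le\Lambda|\xi|^2,\quad |b|\le K,\quad 0\le c\le K .
\end{equation}
We ask when there is only one solution of the boundary blow-up problem
\begin{equation}\label{P}
Lu=f(u)\ \text{ in }\Omega,\qquad u(x)\to+\infty\ \text{ as }x\to\partial\Omega .
\end{equation}
The function $f$ is continuous and nondecreasing on $\Real$, and for some $p>1$, $t_0>0$,
\begin{equation}\label{F}
f(t)/t^p\ \text{ is positive and nondecreasing for }t\ge t_0 .
\end{equation}
The model cases are $f(t)=t_+^p$ and $f(t)=e^{at}$.

The existence theory goes back to Keller (1957) and Osserman (1957). For $\Delta u=u^p$, existence was characterized by a Wiener type test involving the Bessel capacity $C_{2,p'}$, $p'=p/(p-1)$, by Dhersin and Le Gall (1997) for $p=2$ and by Labutin (2003) in general.

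For uniqueness, the available conditions are only sufficient. When $L=\Delta$, Garc\'ia-Meli\'an (2009) proved it in smooth domains under \eqref{F}. Marcus and V\'eron (2006) and L\'opez-G\'omez, Maire and V\'eron (2020) treated wide classes of $f$ when $\partial\Omega$ is locally a continuous graph. Kim (2026) obtained it for further $f$ from a gradient bound, which he verified in $C^{1,1}$ and in convex domains. The closest work on general domains is Marcus and V\'eron (2007, 2009). For $\Delta u=u^p$ they proved two-sided capacitary estimates of the maximal solution. They deduced uniqueness when the complement of $\Omega$ is, up to a set of zero capacity, the $C_{2,p'}$-fine closure of its fine interior, and for certain limits of such domains. They noted (2009, Section 1) that a necessary and sufficient condition was not known.

Measurable coefficients were considered by Dong, Kim and Safonov (2008), whose paper is our starting point. They proved uniqueness for $f(t)=t_+^p$ under a uniform exterior ball (corkscrew) condition, and for $f(t)=e^{at}$ in convex domains. For $p$ close to $1$ they needed only $\partial\Omega=\partial\overline\Omega$. Their proofs use two-sided bounds for $f(u)$ by a power of the distance to $\partial\Omega$, and such bounds fail in general domains.

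In Theorem~\ref{T1} we prove uniqueness for all $L$ and $f$ as above in every domain which is regular for the Dirichlet problem. No uniformity is assumed, and the complement need not have interior points nearby. Theorems~\ref{T2} and~\ref{T3} concern arbitrary bounded domains. They give a condition which is always sufficient for uniqueness, and which is also necessary for both model nonlinearities. For $L=\Delta$ and $f(t)=t_+^p$ it reads
\begin{equation}\label{bessel}
C_{2,p'}\big(O\setminus(\Omega\cup I)\big)=C_{2,p'}(O\setminus\Omega)\quad\text{for every open set }O,
\end{equation}
where $I$ is the set of boundary points that are irregular in the sense of Wiener. This settles the question left open by Marcus and V\'eron. We do not treat Keller--Osserman nonlinearities outside \eqref{F}, such as $t\ln^3t$.

As in the work of Marcus and V\'eron (1998, 2009), we bound solutions from above and below by capacities, and then show that comparable solutions coincide. The known upper bound uses $W^{2,p'}$ estimates, which fail for measurable coefficients. We replace them by a stopping time construction of a potential $V$ for which the Green function of $L_0-V$ is small near a given set.

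Section~\ref{S2} contains definitions and linear estimates, and the results are stated in Section~\ref{S3}. Sufficiency is proved in Section~\ref{S4}, and necessity in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

We write $B_r=B_r(0)$. The letter $N$ denotes various constants, and $A\approx B$ means $A/N\le B\le NA$. For the Aleksandrov estimate and the Krylov--Safonov estimates, see Gilbarg and Trudinger (1983), Chapter 9.

Equations with measurable coefficients need not be solvable in $W^{2,n}_{loc}$. We therefore use the larger class of good solutions; see Cerutti, Escauriaza and Fabes (1993). Fix operators $L_k=a_k^{ij}D_{ij}+b_k^iD_i$, $k\ge1$, with smooth coefficients which satisfy \eqref{coef} and converge a.e.\ to those of $L_0$. By the estimates just mentioned and a diagonal argument, we may pass to a subsequence with the following property. For every smooth bounded open set $\omega$, every $\phi\in L^n(\omega)$ and all continuous boundary data, the solutions of $L_ku_k=\phi$ converge uniformly in $\omega$. Any such sequence will do, and it is fixed from now on.

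\begin{definition}
Let $O$ be open, $u\in C(O)$ and $\phi\in L^n_{loc}(O)$. We say that $L_0u=\phi$ \emph{in the good sense} if, in each smooth $\omega\Subset O$, $u$ is a uniform limit of functions $u_k\in W^{2,n}_{loc}(\omega)\cap C(\overline\omega)$ with $L_ku_k=\phi$. Inequalities for $L_0u$ mean the corresponding inequalities for such a $\phi$. We call $u$ \emph{harmonic} if $L_0u=0$.
\end{definition}

All equations below are understood in this sense. Every $W^{2,n}_{loc}$ solution $u$ is a good solution, by the Aleksandrov estimate, since $(L_k-L_0)u\to0$ in $L^n_{loc}$. The converse holds if the $a^{ij}$ are continuous.

The notion is linear and is stable under locally uniform limits. The Aleksandrov, H\"older and Harnack estimates pass from $L_k$ to $L_0$, and so does the comparison principle for nondecreasing nonlinearities. The Dirichlet problem in smooth sets is solvable, and by Schauder's fixed point theorem the same is true for our semilinear equations. The Krylov--Safonov \emph{growth lemma} also passes to the limit. It says that if $r\le1$, $A\ge0$, $z_+$ is continuous in $B_{2r}(y)$, $L_0z\ge-A$ in $\{z>0\}$, and $|\{z\le0\}\cap B_r(y)|\ge\alpha|B_r|$ with $\alpha>0$, then
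\begin{equation}\label{growth}
\sup_{B_r(y)}z\le\theta\sup_{B_{2r}(y)}z_++NAr^2,
\end{equation}
where $\theta<1$ and $N$ depend only on $\alpha,n,\lambda,\Lambda,K$.

\begin{definition}
Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be smooth domains exhausting $\Omega$. Let $T_j$ solve $L_0T_j=-1$ in $\Omega_j$ with zero boundary values, extend it by zero, and put $T=\lim T_j$. A point $y\in\partial\Omega$ is \emph{regular} if $T(x)\to0$ as $x\to y$. The set of irregular boundary points is denoted by $I$.
\end{definition}

\begin{lemma}\label{Lreg}
A point $y\in\partial\Omega$ is regular if

i) $\limsup_{r\to0}|B_r(y)\setminus\Omega|/|B_r|>0$, or if

ii) there is $\beta>0$ with $L_0\beta\le0$ in $\Omega$ and $\beta(x)\to0$ as $x\to y$.
\end{lemma}

\begin{proof}
In case i), \eqref{growth} applied to the $T_j$ gives $\limsup_{x\to y}T\le\theta\limsup_{x\to y}T$. In case ii), let $A\subset\Omega$ be compact and split the right-hand side $1$ as $1_A+1_{\Omega\setminus A}$. The maximum principle and the Aleksandrov estimate give $T\le N_A\beta+N|\Omega\setminus A|^{1/n}$, and the last term is arbitrarily small.
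\end{proof}

At a regular point, ii) holds with $\beta=T$. Thus this is the usual notion of regularity.

Let $\mathcal Y$ be the class of convex $\Phi\in C^1[0,\infty)$ such that $\Phi(t)/t^p$ is positive and nondecreasing for $t>0$. For $\Phi\in\mathcal Y$ put $\Psi(s)=\sup_{t\ge0}(st-\Phi(t))$. If $A\ge1$ and $0<\theta\le1$, then
\begin{equation}\label{young}
\Phi(At)\ge A^p\Phi(t),\quad \Psi(As)\le A^{p'}\Psi(s),\quad s\le\theta^{-1}\Psi(s)+\Phi(1)\theta^{p-1}.
\end{equation}
For a ball $B=B_r(y)$ with $r\le1$ we have the Keller--Osserman barrier
\[
Z_B=N(r^2-|x-y|^2)^{-2/(p-1)} .
\]
If $N=N(n,\lambda,\Lambda,K,p,\Phi(1))$ is large, then $Z_B\ge1$ and $L_0Z_B\le\Phi(Z_B)$ in $B$.

Now suppose that $0\in\Omega$, and set
\[
D=B_{100},\qquad F=B_1\setminus\Omega,\qquad F_0=F\setminus I .
\]
For bounded Borel $g\ge0$, let $Gg$ solve $L_0(Gg)=-g$ in $D$ with zero boundary values. For unbounded $g\ge0$ put $Gg=\sup_mG\min(g,m)$; this function is lower semicontinuous. The formula $\int g\,d\nu=Gg(0)$ defines a finite, absolutely continuous measure $\nu$ on $D$. We write
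\[
\|g\|=\int g\,d\nu,\qquad g_A=\frac1{\nu(A)}\int_Ag\,d\nu,\qquad J(g)=\int\Psi(g)\,d\nu .
\]
By \eqref{young},
\begin{equation}\label{small}
\|g\|\le NJ(g)^{1/p'}\quad\text{if }J(g)\le1 .
\end{equation}
A subscript $k$ indicates the same objects for $L_k$. For bounded $g$ we have $G_kg\to Gg$ uniformly, and in particular $\int g\,d\nu_k\to\int g\,d\nu$.

\begin{definition}
For $E\subset B_1$ let
\[
\Cp E=\inf\{J(g):\ g\ge0,\ Gg\ge1\text{ on }E\}.
\]
We say that \emph{condition} (C) holds if $\Cp(O\cap F_0)=\Cp(O\cap F)$ for every open set $O$.
\end{definition}

The capacity is countably subadditive, because $J(\sup g_i)\le\sum J(g_i)$. It is outer regular, because $\{Gg>1\}$ is open. Conditions of the same form as (C) are familiar from stability and approximation problems; see Adams and Hedberg (1996), Chapter 11.

\begin{lemma}\label{LC}
Condition {\rm(C)} is equivalent to the following condition.

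{\rm(C$'$)} If a compact set $S\subset F\cap I$ has open neighborhoods $O_m$ with $\Cp(O_m\cap F_0)\to0$, then $\Cp S=0$.
\end{lemma}

\begin{proof}
Clearly (C) implies (C$'$). Assume (C$'$), and let $J(g)<\infty$ and $Gg\ge1$ on $O\cap F_0$. It suffices to show that $O\cap F\cap\{Gg<1\}$ has zero capacity. This set is a countable union of compact sets $S\subset I$, on each of which $Gg\le1-2\delta$ for some $\delta>0$. The open set $O_m=O\cap\{G\min(g,m)<1-\delta\}$ contains $S$, and $G(g-m)_+\ge\delta$ on $O_m\cap F_0$. Hence $\Cp(O_m\cap F_0)\le\delta^{-p'}J((g-m)_+)\to0$, and so $\Cp S=0$.
\end{proof}

The next two lemmas are versions of estimates of Bauman (1984), Fabes and Stroock (1984) and Escauriaza (2000). We include proofs because we need uniformity up to the pole of $\nu$. Their constants depend only on $n,\lambda,\Lambda,K$. Put
\[
\gamma_\rho(x,y)=\int_{\min(|x-y|,\rho)}^\rho\frac{r\,dr}{\nu(B_r(y))},\qquad
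\cR_\delta g(y)=\int_\delta^{|y|}g_{B_r(y)}\,r\,dr,\qquad \cR=\cR_0 .
\]
Thus $\cR g(y)=\int\gamma_{|y|}(x,y)g(x)\,d\nu(x)$. When the coefficients are smooth, let $G(x,y)$ and $G_B(x,y)$ be the Green functions of $D$ and of a ball $B$, with pole $y$, and put
\[
W(y)=G(0,y),\qquad H(x,y)=\frac{G(x,y)}{W(y)},\qquad G^*g(y)=\int H(x,y)g(x)\,d\nu(x).
\]
Then $d\nu=W\,dx$ and $Gg(y)=\int H(y,x)g(x)\,d\nu(x)$.

\begin{lemma}\label{LG}
Let $L_0$ have smooth coefficients.

i) If $y\in B_{10}$ and $r\le20$, then $\nu(B_{2r}(y))\le N\nu(B_r(y))$ and $\nu(B_r)\ge r^2/N$.

ii) If $y\in B_5$, $\rho\le|y|/2$ and $0<|x-y|\le\rho/2$, then $G_{B_\rho(y)}(x,y)\approx W(y)\gamma_\rho(x,y)$.

iii) If $y\in B_2\setminus\{0\}$ and $x\in D\setminus\{0,y\}$, then
\[
1+H(x,y)\approx1+H(y,x)\approx1+\gamma_{|y|}(x,y).
\]
\end{lemma}

\begin{proof}
i) Let $\phi=(1-|x-y|^2/(9r^2))_+^m$ with $m$ large. Then $L_0\phi\ge0$ outside $B_r(y)$, $L_0\phi\ge1/(Nr^2)$ in $B_{2r}(y)\setminus B_r(y)$, and $L_0\phi\ge-N/r^2$ in $B_r(y)$. Both claims follow from $\int L_0\phi\,d\nu=-\phi(0)$.

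ii) Let $B=B_\rho(y)$. By the Harnack inequality, $G_B(\cdot,y)$ is comparable to a constant $m_\rho$ on $\partial B_{\rho/2}(y)$. Radial barriers show that on $\partial B$ the normal derivatives of $G_B(\cdot,y)$ and of $\int_BG_B(\cdot,z)\,dz$ have size comparable to $m_\rho/\rho$ and $\rho$, respectively. Since $L_0^*W=0$ near $\overline B$, Green's formula gives
\[
W(y)\approx\frac{m_\rho}\rho\int_{\partial B}W,\qquad \nu(B)\approx\rho\int_{\partial B}W .
\]
Hence $m_\rho\approx W(y)\rho^2/\nu(B)$. By the maximum principle, $G_{B_r(y)}(\cdot,y)-G_{B_{r/2}(y)}(\cdot,y)\approx m_r$ in $B_{r/2}(y)$. Therefore $G_B(x,y)\approx\sum m_r$, the sum being over $r=2^{-j}\rho\ge2|x-y|$, $j\ge0$. This is ii).

iii) Let $y\in B_5\setminus\{0\}$ and $B=B_{|y|/2}(y)$. Since $H(0,y)=1$, we have $H(\cdot,y)\approx1$ on $\partial B$. So $H(\cdot,y)\le N$ outside $B$, and $H(\cdot,y)\approx1+G_B(\cdot,y)/W(y)$ in $B$. By i), $\gamma_{|y|}(x,y)\le N$ when $|x-y|\ge|y|/5$. Now ii) gives $1+H(x,y)\approx1+\gamma_{|y|}(x,y)$. For $x,y\in B_5$, the last expression is symmetric up to constants, by i). For $|x|\ge5$ and $y\in B_2$, the Harnack inequality gives $H(y,x)\le N$.
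\end{proof}

\begin{lemma}
For measurable coefficients, Lemma~\ref{LG} i) remains true, and for $g\ge0$,
\begin{equation}\label{GR}
\|g\|+Gg(y)\approx\|g\|+\cR g(y),\qquad y\in B_2\setminus\{0\}.
\end{equation}
For smooth coefficients, both sides are also comparable to $\|g\|+G^*g(y)$. Moreover, if $y\in B_1$, $0<\delta<|y|/8$, $B=B_\delta(y)$, and $A\subset B$ is a Borel set, then
\begin{equation}\label{av}
(Gg)_B\le N\big(\|g\|+\cR_\delta g(y)\big),\qquad \frac{\nu(A)}{\nu(B)}\le N\Big(\frac{|A|}{|B|}\Big)^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
By passing to limits, we may assume that the coefficients are smooth and $g$ is bounded. Integrating Lemma~\ref{LG} iii) gives \eqref{GR} and the claim about $G^*$.

For $r\le\delta$, the $\nu$-average of $z\mapsto g_{B_r(z)}$ over $B$ is at most $Ng_{B_{2\delta}(y)}$, by Fubini's theorem and doubling. For $r>\delta$ and $z\in B$ we have $g_{B_r(z)}\le Ng_{B_{2r}(y)}$. Together with \eqref{GR}, this gives the first inequality in \eqref{av}.

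For $x\in B$, Lemma~\ref{LG} ii) gives $G_{B_{3\delta}(y)}(y,x)\ge G_{B_{2\delta}(x)}(y,x)\ge\delta^2W(x)/(N\nu(B))$. By the Aleksandrov estimate, the integral of the left side over $A$ is at most $N\delta|A|^{1/n}$. This gives the second inequality.
\end{proof}

\section{Main results}\label{S3}

We always assume \eqref{coef} and \eqref{F}. The first theorem contains Theorems 3.1 and 3.2 of Dong, Kim and Safonov (2008).

\begin{theorem}\label{T1}
Suppose that every point of $\partial\Omega$ is regular. This holds, in particular, if
\[
\limsup_{r\to0}\,r^{-n}|B_r(y)\setminus\Omega|>0\quad\text{for each }y\in\partial\Omega .
\]
Then the problem \eqref{P} has exactly one good solution. Consequently it has at most one solution in $C^2(\Omega)$ or $W^{2,n}_{loc}(\Omega)$.
\end{theorem}

For general domains we choose coordinates so that $0\in\Omega\Subset B_{1/2}$; this only changes $\lambda,\Lambda,K$. Let $\hat f(t)=f(t)$ for $t\ge t_0$ and $\hat f(t)=f(t_0)(t/t_0)^p$ for $0\le t\le t_0$. The capacity will be the one defined by
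\[
\Phi(t)=\int_0^t\hat f(s)\,\frac{ds}s .
\]
Then $\Phi\in\mathcal Y$ and $\Phi(t)\le\hat f(t)\le\Phi(2t)$. For $f(t)=t_+^p$ we get $\Psi(s)=s^{p'}/p'$. For $f(t)=e^{at}$ we get $\Psi(s)\approx s\ln s$ for large $s$.

\begin{theorem}\label{T2}
Assume {\rm(C)}. Let $Lu\ge f(u)$ and $Lv\le f(v)$ in $\Omega$, where $u$ is bounded below and $v\to+\infty$ at $\partial\Omega$. Then $u\le v$ in $\Omega$. In particular, \eqref{P} has at most one good (or $C^2$, or $W^{2,n}_{loc}$) solution.
\end{theorem}

\begin{theorem}\label{T3}
Let $f(t)=t_+^p$ with $p>1$, or $f(t)=e^{at}$ with $a>0$. Suppose that \eqref{P} has a good solution. Then it is the only good solution if and only if {\rm(C)} holds.
\end{theorem}

For continuous $a^{ij}$, Theorem~\ref{T3} is a statement about $W^{2,n}_{loc}$ solutions. For $L=\Delta$ it is a statement about classical solutions.

\begin{remark}
Let $L=\Delta$ and $f(t)=t_+^p$. Near $\overline F$, the measure $\nu$ is comparable to Lebesgue measure, and $G(x,y)$ is comparable to the Bessel kernel of order $2$. So for $E_m\subset F$ we have $\Cp E_m\to0$ if and only if $C_{2,p'}(E_m)\to0$. The proof of Lemma~\ref{LC} also applies to $C_{2,p'}$. Hence (C) is equivalent to \eqref{bessel}.
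\end{remark}

\begin{remark}
If $\inf_{y\in F}\Cp\{y\}>0$, then (C$'$) just says that $F_0$ is dense in $F$. For $L=\Delta$ this infimum is positive, by Young's inequality, when $n=2$ (for both nonlinearities), and when $f(t)=t_+^p$ with $p<n/(n-2)$. In these cases, by Kellogg's theorem, uniqueness holds exactly when no ball centered on $\partial\Omega$ meets $\Real^n\setminus\Omega$ in a polar set.

The infimum is also positive for general $L$ if $f(t)=t_+^p$ and $1+2/(p-1)>(n-1)\Lambda/\lambda$. To see this, apply Theorem~\ref{T4} ii) below with $E=\{y\}$ to the subsolution
\[
\delta\int_{|x-y|}^2s^{-1-2/(p-1)}e^{-Ks/\lambda}\,ds\quad\text{in }B_2(y)\setminus\{y\},
\]
where $\delta$ is small. Since $\partial\Omega=\partial\overline\Omega$ implies that $F_0$ is dense in $F$, Theorem~\ref{T2} also contains Theorem 3.4 of Dong, Kim and Safonov (2008).
\end{remark}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

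Both theorems rest on the following estimates. They will be applied after rescaling, so here $\Omega$ is any bounded domain containing $0$, and $\Phi$ is any function in $\mathcal Y$.

\begin{theorem}\label{T4}
There are $\epsilon,N>0$, depending only on $n,\lambda,\Lambda,K,p$ and $\Phi(1)$, with the following properties.

i) Let $v\ge0$ and $L_0v\le\Phi(v)$ in $\Omega\cap B_{101}$, and let $v\to\infty$ at $\partial\Omega\cap B_{101}$. If $v(0)\le\epsilon$, then $\Cp F_0\le Nv(0)$.

ii) Let $E\subset B_1\setminus\{0\}$ be compact, with $\Cp E<\epsilon$. Let $w$ be continuous in an open set $\omega$ with $0\in\omega\subset D$. Suppose that $L_0w\ge\Phi(w)$ in $\{w>0\}$, and that $\limsup w\le0$ at each point of $\partial\omega\setminus E$. Then $w(0)\le N\Cp E$.
\end{theorem}

We first consider an operator $L_0$ with smooth coefficients. For bounded Borel $V\ge0$, let $G_V$ be the Green function (and the Green operator) of $L_0-V$ in $D$, and put
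\[
\eta=G_V(0,\cdot)/W,\qquad \cL\phi=W^{-1}L_0^*(W\phi).
\]
In $D\setminus\{0\}$, the operator $\cL$ is elliptic, with smooth coefficients and no zero order term, and $\cL\eta=V\eta$. We also have
\begin{equation}\label{eta}
0\le\eta\le1,\qquad G_VV\le1,\qquad G_V\phi(0)=\int\eta\phi\,d\nu,\qquad 1-\eta=G^*(V\eta).
\end{equation}
The last formula is the resolvent identity.

Cubes are half-open and have sides parallel to the axes. We write $\ell_P$ for the side of $P$, and $tP$ for the open concentric cube of side $t\ell_P$.

\begin{lemma}\label{Lkill}
Let $P_0$ be a cube, let $y\in3P_0\cap B_3$, and suppose that $\rho:=4\sqrt n\,\ell_{P_0}\le|y|/5$. Let $0\le\psi\le V$, with $\psi=0$ outside $P_0$. Suppose that, with $P$ running over $P_0$ and its dyadic subcubes,
\begin{equation}\label{hyp}
\sum_{P\ni x}\ell_P^2\psi_P\le A\ \text{ for all }x\in P_0,\qquad \sum_{P:\,y\in3P}\ell_P^2\psi_P\ge\frac12 .
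\end{equation}
Then $\eta(y)\le(1-\kappa)\sup_{B_\rho(y)}\eta$, where $\kappa=\kappa(A,n,\lambda,\Lambda,K)>0$.
\end{lemma}

\begin{proof}
We use a second moment argument. Note that $P_0\subset B_{\rho/2}(y)$. Put $B=B_\rho(y)$, $\gamma=\gamma_{2\rho}$, $d\mu=\psi\,d\nu$, and
\[
\alpha=\int\gamma(x,y)\,d\mu(x)=\int_0^{2\rho}\psi_{B_r(y)}\,r\,dr .
\]
By doubling and \eqref{hyp}, $\alpha\ge1/N$. Let $\cL\phi_1=-\psi$ and $\cL\phi_2=-\psi\phi_1$ in $B$, with zero boundary values. Thus $\phi_1(x)=W(x)^{-1}\int G_B(z,x)\,d\mu(z)$, and similarly for $\phi_2$. Since $B\subset B_{2\rho}(x)$ for $x\in P_0$, Lemma~\ref{LG} ii) gives
\[
\phi_1(y)\ge\alpha/N,\qquad \phi_2(y)\le N\iint\gamma(x,y)\gamma(z,x)\,d\mu(z)\,d\mu(x).
\]

We claim that for $x,z\in P_0$,
\begin{equation}\label{pairs}
\gamma(z,x)\le N\gamma(z,y)+N\sum_{(P,P')}\frac{\ell_P^2}{\nu(P)}1_P(x)1_{P'}(z).
\end{equation}
The sum is over pairs of dyadic subcubes of equal size whose closures meet and for which $\dist(y,P\cup P')\ge\ell_P$. Indeed, by doubling, $\gamma(z,x)\approx\int_{|x-z|}^{2\rho}r\,dr/\nu(B_r(z))$, and the radii $r\ge|z-y|/(8\sqrt n)$ contribute at most $N\gamma(z,y)$. For each remaining $r$, the cubes $P\ni x$ and $P'\ni z$ with side in $(r,2r]$ form one of the pairs in the sum. This proves \eqref{pairs}.

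For each such pair, $\gamma(\cdot,y)$ is comparable to a constant on $P\cup P'$, and $\mu(P)\mu(P')\le\mu(P)^2+\mu(P')^2$. Each cube occurs in a bounded number of pairs. Hence
\[
\phi_2(y)\le N\alpha^2+N\sum_P\ell_P^2\psi_P\int_P\gamma(x,y)\,d\mu(x)\le N\alpha^2+NA\alpha\le N\alpha^2 .
\]
For $0<t\le1$, the function $\phi=1-t\phi_1+t^2\phi_2$ equals $1$ on $\partial B$ and satisfies $\cL\phi\le t\psi\phi$. On the other hand, $\cL\eta\ge t\psi\eta$. By the maximum principle,
\[
\eta(y)\le(1-t\alpha/N+Nt^2\alpha^2)\sup_B\eta .
\]
It remains to choose $t$ so that $t\alpha$ is a small constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
i) We linearize at $v$, as in the theory of the fine trace; see Dynkin (2002). Let $M$ be a large integer, and put $\omega=\{x\in\Omega\cap D:v(x)<M\}$. Take $j$ with $\omega\Subset\Omega_j$. Then take $k\ge M$ so large that $T_{j,k}\le T+1/M$, where $T_{j,k}$ is the analogue of $T_j$ for $L_k$, and that there is $v_k$ with
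\[
v\le v_k\le v+1/M,\qquad L_kv_k\le\Phi(v)\quad\text{in }\omega .
\]
Until we let $M\to\infty$, all objects refer to $L_k$.

Put $V=\Phi'(v)$ in $\omega$ and $V=t$ in $D\setminus\omega$, where $t$ is a large constant. In $\omega$ we have $\Psi(V)=Vv-\Phi(v)\le MV$ and $(V-L_k)v_k\ge\Psi(V)$. The functions $G_V(\Psi(V)1_\omega)$ and $MG_V(V1_{D\setminus\omega})$ are at most $M$ and vanish on $\partial D$. By the maximum principle, both are at most $v_k$ in $\omega$. Set $g_M=V\eta$. Since $\Psi(V\eta)\le\eta\Psi(V)$, evaluating at $0$ gives
\begin{equation}\label{gM}
\int_\omega\Psi(g_M)\,d\nu_k\le v(0)+\frac1M,\qquad \int_{D\setminus\omega}g_M\,d\nu_k\le\frac{v(0)+1}M .
\end{equation}
By \eqref{small}, $\|g_M\|\le N\epsilon^{1/p'}$ for large $M$.

We have $\int_{D\setminus\omega}\eta\,d\nu_k\le1/t$ and $\cL\eta\ge0$. By the local maximum principle, we can fix $t$ so that $\eta\le1/2$ on $\overline B_2\setminus\Omega_j$. There $G^*g_M\ge1/2$, by \eqref{eta}. If $\epsilon$ is small, \eqref{GR} gives $G_kg_M\ge\kappa_1$ on $B_2\setminus\Omega_j$. Here and below, the constants $\kappa_i>0$ depend only on $n,\lambda,\Lambda,K$.

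Let $x\in\Omega_j\cap B_1$. For a suitable $N_1$, the function $\kappa_1(1-|\cdot-x|^2-N_1T_{j,k})$ is an $L_k$-subsolution in $\Omega_j\cap B_1(x)$, and it is at most $G_kg_M$ on the boundary of this set. Therefore
\[
G_kg_M\ge\kappa_1(1-N_1T-N_1/M)\quad\text{in }B_1 .
\]
Let $y\in F_0$. Since $T(x)\to0$ as $x\to y$, there is $\delta=\delta(y)>0$ such that $G_kg_M\ge\kappa_1/2$ in $B_\delta(y)$ for all large $M$. If $\epsilon$ is small, \eqref{av} gives $\cR_\delta g_M(y)\ge\kappa_2$, the averages being taken with respect to $\nu_k$.

Now let $M\to\infty$. Along a subsequence, the measures $g_M\nu_k$ converge weakly to a measure $\pi$. By \eqref{gM} and Young's inequality, $\int\phi\,d\pi\le v(0)+\int\Phi(\phi)\,d\nu$ for continuous $\phi\ge0$, and hence for bounded Borel $\phi\ge0$. It follows that $\pi=g\nu$ with $J(g)\le v(0)$. The averages over balls converge, so $\cR g\ge\kappa_2$ on $F_0$. By \eqref{GR} and \eqref{small}, $Gg\ge\kappa_3$ on $F_0$ if $\epsilon$ is small. This proves i).

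\smallskip
ii) \emph{Step 1: reduction.} Take $g$ with $Gg>1$ on $E$, and with $J(g)<\epsilon$ as close to $\Cp E$ as we wish. By compactness we may assume that $g$ is bounded. There is then a compact neighborhood $E'\subset B_1\setminus\{0\}$ of $E$ such that $G_kg>1$ on $E'$ and $J_k(g)<\epsilon$ for all large $k$.

Fix such a $k$. We shall find an open set $O$ with $E'\subset O\subset B_3\setminus\{0\}$ and, for each $\tau>0$, a bounded $V\ge0$ such that
\begin{equation}\label{goal}
\int\eta\Psi(V)\,d\nu_k\le NJ_k(g),\qquad \eta\le\tau\ \text{ in }O .
\end{equation}

Assume this for the moment. We may suppose that $w(0)>0$. Let $0<\delta<w(0)$. The set $\omega'=\{w>\delta\}\setminus E'$ is compactly contained in $\{w>0\}$. So there are $w_k\le w$, converging uniformly to $w$ in $\omega'$, with $L_kw_k\ge\Phi(w)$. Then $(V-L_k)w_k\le Vw-\Phi(w)\le\Psi(V)$. Choose $0\le\chi\in C_0^\infty(O)$, independent of $\tau$, with $\chi\ge\sup_{\omega'}w$ on $E'$. The maximum principle gives
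\[
w_k\le\delta+\chi+G_V\big(\Psi(V)+|L_k\chi|\big)\quad\text{in }\omega' .
\]
Hence $w_k(0)\le\delta+NJ_k(g)+\tau\int|L_k\chi|\,d\nu_k$. Letting $\tau\to0$, then $k\to\infty$, then $\delta\to0$, we obtain ii). It remains to prove \eqref{goal}, and we drop the index $k$.

\emph{Step 2: stopping cubes.} We use the $3^n$ shifted dyadic grids
\[
\{2^{-m}([0,1)^n+z+(-1)^m\zeta):\ m\in\mathbb Z,\ z\in\mathbb Z^n\},\qquad \zeta\in\{0,\tfrac13,\tfrac23\}^n .
\]
Each ball of radius $r$ lies in a cube of one of these grids with side in $(6r,12r]$. Call a cube $Q$ \emph{admissible} if $Q\subset B_2$ and $\dist(0,Q)\ge3\sqrt n\,\ell_Q$. Subcubes of admissible cubes are admissible. Put $\theta_Q=\ell_Q^2g_Q$. By doubling, $\theta_P\le N_0\theta_Q$ if $P$ is a child of an admissible $Q$, where $N_0\ge1$.

For $y\in E'$, \eqref{GR} gives $1\le N\|g\|+N\sum\theta_Q$, the sum being over the admissible cubes $Q\ni y$ of all the grids. Take $\epsilon$ small and multiply $g$ by a constant. We may then assume that for each $y\in E'$ there is one grid in which this sum exceeds $1$.

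Fix a grid. For admissible $Q$ let $\Theta(Q)=\sum\theta_P$, summed over the admissible $P\supseteq Q$. For $j=1,2,\dots,\infty$, let $\cS_j$ be the family of maximal admissible cubes with $\Theta(Q)>1-1/j$, and put
\[
O_j=\bigcup_{Q\in\cS_j}(2+1/j)Q .
\]
These open sets decrease with $j$ and lie in $B_3\setminus\{0\}$. Let $O$ be the union of the sets $O_\infty$ over all the grids. Then $E'\subset O$.

Let $g_j$ equal $g_Q$ on each $Q\in\cS_j$, and $g$ elsewhere. For finite $j$ put $s=1/j-1/(j+1)\le1/2$ and
\[
V_j=\max\Big\{s^{-1}g_{j+1}1_{O_j},\ \sup_{Q\in\cS_j}s^{-m}g_Q1_{(2+1/j)Q}\Big\},
\]
where $m\ge1$ is a constant chosen below. This function is bounded and vanishes outside $O_j$. The cubes of each family are disjoint, so Jensen's inequality, doubling and \eqref{young} give
\begin{equation}\label{cost}
J(V_j)\le Nj^{2mp'}J(g).
\end{equation}

\emph{Step 3: decay.} We claim that, with $\kappa>0$ independent of $j$,
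\begin{equation}\label{decay}
V\ge V_j\quad\text{implies}\quad \sup_{O_{j+1}}\eta\le(1-\kappa)\sup_{O_j}\eta .
\end{equation}
Let $y\in(2+\frac1{j+1})Q'$ with $Q'\in\cS_{j+1}$, and let $Q\in\cS_j$ contain $Q'$. Let $\ell=2^{-i}\ell_Q$ be the largest number of this form with $\rho:=4\sqrt n\,\ell\le s\ell_Q/2$. Then
\[
i\ge2,\qquad 2^i\le N/s,\qquad \rho\le|y|/5,\qquad B_\rho(y)\subset(2+1/j)Q\subset O_j .
\]
So it suffices to verify the assumptions of Lemma~\ref{Lkill} for a cube $P_0$ of side $\ell$. By the maximality of $Q$,
\[
\sum_{Q'\subseteq P\subseteq Q}\theta_P>s .
\]

Suppose first that the cubes with $\ell_P>\ell$ contribute at least $s/2$ to this sum. Then $s/2\le iN_0^i\theta_Q$. Hence $\ell^2g_Q=4^{-i}\theta_Q\ge s^m$, if $m=m(n,N_0)$ is large. Let $P_0$ be the cube of side $\ell$ containing $y$, and let $\psi=\ell^{-2}1_{P_0}$. Then $\psi\le V_j$, and \eqref{hyp} holds with $A=4/3$.

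Otherwise there is a cube $P_0$ of side $\ell$ with $Q'\subseteq P_0\subset Q$ and $\sum_{Q'\subseteq P\subseteq P_0}\theta_P>s/2$. Let $\psi=s^{-1}g_{j+1}1_{P_0}\le V_j$. For $P\subseteq P_0$ we have $\ell_P^2\psi_P=\theta_P/s$, unless $P$ is strictly contained in a cube of $\cS_{j+1}$. Since $y\in3Q'$, the second condition in \eqref{hyp} holds.

For the first condition, fix $x\in P_0$. The cubes $P\subsetneq Q$ which contain $x$ and lie in no cube of $\cS_{j+1}$ satisfy $\sum\theta_P\le s$, because $\Theta(Q)>1-1/j$ and $\Theta(P)\le1-1/(j+1)$. Suppose that $x\in Q''\in\cS_{j+1}$. Then $Q''\subseteq P_0$, since $Q''$ cannot strictly contain $Q'$. As $i\ge2$, the parent of $Q''$ is one of the cubes just considered, and so $\theta_{Q''}\le N_0s$. The function $\psi$ is constant on $Q''$, so the cubes $P\subseteq Q''$ contribute at most $4N_0/3$. Thus \eqref{hyp} holds with $A=1+4N_0/3$, and \eqref{decay} is proved.

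Finally, let $V$ be the maximum of the $V_j$ over all $j\le j_0$ and all the grids. By \eqref{decay}, $\eta\le(1-\kappa)^{j-1}$ in $O_j$ for $j\le j_0+1$. Hence $\eta\le(1-\kappa)^{j_0}$ in $O$, and by \eqref{cost},
\[
\int\eta\Psi(V)\,d\nu\le N\sum_{j\ge1}(1-\kappa)^{j-1}j^{2mp'}J(g)\le NJ(g).
\]
For large $j_0$ this is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We return to the normalization of Section~\ref{S3}.

\emph{Step 1: condition {\rm(C)} survives rescaling.} Let $x_0\in\Omega$, $B_{101R}(x_0)\subset B_1\setminus\{0\}$ and $t>0$. Pass to the variable $(x-x_0)/R$, the operators $R^2L_k$, and the function $\tilde\Phi(s)=\Phi(ts)/\Phi(t)$. The bounds \eqref{coef} are preserved, $\tilde\Phi\in\mathcal Y$, and $\tilde\Phi(1)=1$. We mark the new objects by a tilde, but view them in the old coordinates. In this step the constants may depend on $x_0,R,t$. By \eqref{young}, $\tilde\Psi\approx\Psi$.

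Let $A\subset B_{2R}(x_0)\setminus\{x_0\}$ be a compact neighborhood of the closure of $\tilde F=B_R(x_0)\setminus\Omega$. We claim that $\tilde\nu\approx\nu$ on $A$. For $y\in A$, let $m$ be the maximum of $G_k(\cdot,y)$ on $\partial B_{3R}(x_0)$, and let $\Gamma$ be the Green function of $L_k$ in $\tilde D$ with pole $y$. A radial barrier gives $G_k(\cdot,y)\le\theta m$ on $\partial\tilde D$, with $\theta<1$ independent of $k$ and $y$. So $G_k(\cdot,y)-\theta m\le\Gamma\le G_k(\cdot,y)$. By the Harnack inequality, $\Gamma(x_0)\approx m\approx G_k(0,y)$, which proves the claim.

Let $E_i\subset\tilde F$, and fix $r_1>0$ small. By \eqref{GR} and \eqref{small}, $\Cp E_i\to0$ if and only if there are $g_i$ supported in $A$ with
\[
J(g_i)\to0,\qquad \int_0^{r_1}(g_i)_{B_r(y)}\,r\,dr\ge1\quad\text{for }y\in E_i .
\]
The same holds for the new capacity. So the two capacities tend to zero together. Thus (C$'$) holds in the new setting, and by Lemma~\ref{LC} so does (C).

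\emph{Step 2: comparison up to a constant.} Let $z\to\infty$ at $\partial\Omega$, and let $L_0z\le A\Phi(Az)$ near $\partial\Omega$ for a constant $A$. We claim that
\begin{equation}\label{comp}
u\le Nz\ \text{ near }\partial\Omega,\qquad N=N(A,n,\lambda,\Lambda,K,p).
\end{equation}
By \eqref{young}, after multiplying $z$ by a constant we may assume that $A=1$. Let $\epsilon,N$ be the constants of Theorem~\ref{T4} for $\Phi(1)=1$, and fix $\epsilon_1\in(0,\epsilon)$ with $N\epsilon_1<\epsilon$. For $x_0$ near $\partial\Omega$ put
\[
t=z(x_0)/\epsilon_1,\qquad R^2=t/\Phi(t).
\]
As $x_0\to\partial\Omega$, we have $t\to\infty$ and $R\to0$. Rescale as in Step 1, divide $u$ and $z$ by $t$, and drop the tildes. Then $z(0)=\epsilon_1$ and $L_0z\le\Phi(z)$ in $\Omega\cap B_{101}$. Also $L_0u\ge\Phi(u)$ where $u>1$.

By (C) and Theorem~\ref{T4} i), $\Cp F=\Cp F_0<\epsilon$. Since $\Phi$ is superadditive, $w=u-Z_{B_{1/2}}$ satisfies $L_0w\ge\Phi(w)$ in $\{w>0\}$. Theorem~\ref{T4} ii), with $\omega=\Omega\cap B_{1/2}$ and $E=\overline B_{1/2}\setminus\Omega$, gives $u(0)\le N$. In the original variables, this is \eqref{comp} at $x_0$.

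\emph{Step 3: removing the constant.} This is a variant of the argument of Marcus and V\'eron (1998). By \eqref{comp} with $z=v$, we have $\tau:=\limsup_{x\to\partial\Omega}u/v<\infty$. Suppose that $\tau>1$. Fix $\tau_0\in(\tau^{1/p},\tau)$. For $\tau_1\in(\tau,\tau_0^p)$ put $z=\tau_1v-u$, so that $z\to\infty$ at $\partial\Omega$.

Consider points near $\partial\Omega$. Where $u\ge\tau_0v$, \eqref{F} gives $Lz\le\tau_1f(v)-f(\tau_0v)\le0$. Elsewhere $v\le z/(\tau-\tau_0)$ and $Lz\le\tau_0^pf(v)-f(\inf u)$. So \eqref{comp} applies with $A$ independent of $\tau_1$, and it gives $\tau\le N(\tau_1-\tau)$. Letting $\tau_1\to\tau$, we get a contradiction. Hence $\tau\le1$.

Choose a smooth function $\phi=N_2-e^{N_1x_1}$ with $\phi\ge|\min v|$ and $L\phi\le-f(t_0)$ in $\Omega$. For $\delta>0$ put $v_\delta=(1+\delta)v+\delta\phi\ge v$. Then
\[
Lv_\delta\le(1+\delta)f(v)-\delta f(t_0)\le f(v_\delta).
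\]
The last inequality follows from \eqref{F} where $v\ge t_0$, and from monotonicity where $v<t_0$. Since $\tau\le1$, we have $u\le v_\delta$ near $\partial\Omega$, and hence in $\Omega$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The density condition implies regularity, by Lemma~\ref{Lreg}. If $I=\emptyset$, then (C) is trivial, and Theorem~\ref{T2} gives uniqueness.

For $m\ge t_0$, the solutions of $Lu=f(u)$ in $\Omega_j$ with boundary value $m$ decrease, as $j\to\infty$, to a solution $u_m$ in $\Omega$. It satisfies
\begin{equation}\label{um}
m-N_mT\le u_m\le m,
\end{equation}
where $N_m=f(m)+Km$. The $u_m$ increase with $m$, and they are locally bounded by multiples of the barriers $Z_B$. Their limit $u_\infty$ is a solution, and by \eqref{um} it tends to $\infty$ at every regular point.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

In view of Theorem~\ref{T2}, we have to show that uniqueness implies (C$'$). Let $u^0$ solve $Lu^0=f(u^0)$ in $D$ with zero boundary values. Every solution of \eqref{P} lies above $u^0$. Subtracting $u^0$, we arrive at
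\begin{equation}\label{Q}
L_0w=q(x,w),\quad w\ge0,\qquad q(x,s):=f(u^0+s)-f(u^0)+cs .
\end{equation}
In this section, solutions are those of \eqref{Q}. The function $q$ is convex and increasing in $s\ge0$, and
\[
q(x,0)=0,\qquad \Phi(s)/N\le q(x,s)\le N(1+\Phi(2s)).
\]
Thus sums of nonnegative supersolutions are supersolutions, and convex combinations of subsolutions are subsolutions. We enlarge the constant in $Z_B$ so that $Z_B$ is a supersolution.

Let $E\subset B_1\setminus\{0\}$ be the closure of a smooth open set. Let $U_E$ be the limit, as $m\to\infty$, of the solutions in $D\setminus E$ equal to $m$ on $\partial E$ and to $0$ on $\partial D$. Put $U_E=\infty$ on $E$. Then $U_E$ is continuous with values in $[0,\infty]$. Theorem~\ref{T4} ii), applied to a fixed multiple of these solutions, gives
\begin{equation}\label{UE}
U_E(0)\le N\Cp E\quad\text{if }\Cp E<\epsilon .
\end{equation}

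Let $\sigma$ be a measure of finite mass $|\sigma|$ on a compact set $S\subset\partial\Omega$. Define $\cR_\delta\sigma$ and $\cR\sigma$ by using $\sigma(B)/\nu(B)$ in place of $g_B$. The function $\cR\sigma$ is lower semicontinuous. A subsequence of $\int H_k(\cdot,y)\,d\sigma(y)$ converges to a harmonic function $h_\sigma\ge0$ in $D\setminus S$, which vanishes on $\partial D$ and has $h_\sigma(0)=|\sigma|$. By Lemma~\ref{LG} iii),
\begin{equation}\label{h}
|\sigma|+h_\sigma(x)\approx|\sigma|+\int\gamma_{|y|}(x,y)\,d\sigma(y),\qquad |\sigma|+h_\sigma(x)\approx|\sigma|+\cR\sigma(x).
\end{equation}
The first relation holds in $D\setminus S$, and the second in $B_2\setminus S$.

We shall twice use the following form of the minimax theorem.

\begin{lemma}\label{Lmm}
Let $\mathcal F$ be a family of lower semicontinuous functions $S\to[0,\infty]$. Suppose that for each probability measure $\sigma$ on $S$, some $\psi\in\mathcal F$ has $\int\psi\,d\sigma>1$. Then some finite convex combination of members of $\mathcal F$ is greater than $1$ everywhere on $S$.
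\end{lemma}

\begin{proof}
Otherwise the convex set of continuous functions lying below some such combination is disjoint from the open convex set $\{\phi\in C(S):\phi>1\}$. A separating functional, suitably normalized, is a probability measure which violates the assumption.
\end{proof}

The next lemma adapts the classical theorems of Kellogg and Evans.

\begin{lemma}\label{LKE}
Let $S\subset I$ be compact. Then $|S|=0$, and $\cR\sigma=\infty$ $\sigma$-a.e.\ for every finite measure $\sigma$ on $S$. Moreover, there is a harmonic function $e\ge0$ in $D\setminus S$ which vanishes on $\partial D$ and tends to $\infty$ at $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lreg} i), $S$ has no density points, so $|S|=0$.

Suppose that $\cR\sigma<\infty$ on a set of positive measure. Using Egorov's theorem, we shrink $S$ and restrict $\sigma$ so that $\sigma\ne0$ and $\cR\sigma-\cR_\delta\sigma\to0$ uniformly on $S$ as $\delta\to0$. We may also assume that $0$ can be joined to $\partial D$ in $D\setminus S$, and that either $S$ is a point or $\sigma$ has no atoms. If $B_r(x)$ meets $S$, then it lies in $B_{2r}(y)$, where $y$ is a point of $S$ nearest to $x$. So, by doubling, the convergence is uniform in a neighborhood of $S$. By \eqref{h}, $h=h_\sigma$ is bounded.

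The function $\beta=\sup h-h$ is positive in $\Omega$, by the Harnack inequality and the choice of $S$. By the maximum principle, $\liminf_{x\to y}\beta=0$ for some $y\in S$. We claim that $\beta\to0$ at $y$.

If $S=\{y\}$, the Harnack inequality gives a sequence of shrinking spheres about $y$ on which $\beta\to0$. The maximum principle between these spheres proves the claim. If $\sigma$ has no atoms, let $\sigma'$ be its restriction to $B_r(y)$. Passing to a further subsequence, write $h=h_{\sigma'}+h_{\sigma-\sigma'}$. The second term is continuous at $y$. Near $y$, the first is at most $N(\cR\sigma-\cR_\delta\sigma)+N_\delta|\sigma'|$, which is small if we choose first $\delta$ and then $r$ small. So $h$ has a limit at $y$, and the claim follows. By Lemma~\ref{Lreg} ii), $y$ is regular, a contradiction.

Now Lemma~\ref{Lmm} gives, for each $m$, a probability measure $\sigma_m$ on $S$ with $\cR\sigma_m>4^m$ on $S$. Take $e=h_\sigma$ with $\sigma=\sum2^{-m}\sigma_m$.
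\end{proof}

For a function $w$ on $D\setminus S$ and $y\in S$, write $w_*(y)=\liminf_{x\to y}w(x)$.

\begin{lemma}\label{LE}
Let $S\subset I$ be compact, $M>0$ and $0<\delta<1$. There is a solution $w$ in $D\setminus S$, vanishing on $\partial D$, such that
\[
w(0)<\delta,\qquad \Cp\{y\in S:w_*(y)\le M\}<\delta .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the convex set of harmonic functions $h\ge0$ in $D\setminus S$ with $h=0$ on $\partial D$ and $h(0)<\delta$. For $h\in\mathcal H$, solve \eqref{Q} with boundary values $h$ outside smooth neighborhoods shrinking to $S$, and let $[h]$ be the decreasing limit. This solution dominates every subsolution lying below $h$, and
\begin{equation}\label{br}
h-G\big(q(\cdot,h)\big)\le[h]\le h .
\end{equation}

We show below that Lemma~\ref{Lmm} applies to the family consisting of the functions $Gg/2$ with $J(g)<\delta$ and the functions $[h]_*/(2M)$ with $h\in\mathcal H$. Since $J$ is convex and $h\mapsto[h]$ is concave, we then obtain $g$ and $h$ with $Gg+[h]_*/M>2$ on $S$. The function $w=[h]$ has the required properties.

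So let $\sigma$ be a probability measure on $S$, and suppose that $\int Gg\,d\sigma\le2$ whenever $J(g)<\delta$. By \eqref{h}, \eqref{GR} and \eqref{small}, $\int gh_\sigma\,d\nu\le N_1$ for all such $g$. For any bounded $g\ge0$, we apply this to $g/(1+J(g)/\delta)$ and obtain
\[
\int\big(t_1h_\sigma g-\Psi(g)\big)\,d\nu\le\delta,\qquad t_1=\delta/N_1 .
\]
Taking $g=\Phi'(\min(t_1h_\sigma,m))$ and letting $m\to\infty$, we get $\Phi(t_1h_\sigma)\in L^1(\nu)$. Hence, for small $t>0$, we have $h=th_\sigma\in\mathcal H$ and $\phi:=q(\cdot,h)\in L^1(\nu)$. It suffices to show that $[h]_*=\infty$ $\sigma$-a.e.

The measures $\phi\nu$ and $\sigma$ are mutually singular. By the Besicovitch differentiation theorem and Lemma~\ref{LKE}, $\sigma$-a.e.\ $y$ satisfies
\[
\int_{B_r(y)}\phi\,d\nu=o\big(\sigma(B_r(y))\big),\qquad m_r:=\cR_r\sigma(y)\to\infty\qquad\text{as }r\to0 .
\]
Fix such a $y$. By \eqref{h} and doubling, $h\ge tm_r/N$ in $B_r(y)\setminus S$ for small $r$. By \eqref{av}, $(G\phi)_{B_r(y)}=o(m_r)$.

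Let $A>0$. By \eqref{br}, for small $r$ we have $[h]\ge A$ on a subset of $B_r(y)$ carrying half of its $\nu$-measure. By \eqref{av}, this subset has Lebesgue measure at least $|B_r|/N$. Apply \eqref{growth} to $z=A-[h]-\tau e$, with $e$ from Lemma~\ref{LKE}, and let $\tau\to0$. This gives $[h]\ge(1-\theta)A-N_Ar^2$ in $B_r(y)\setminus S$, with $\theta<1$ independent of $A$. Hence $[h]_*(y)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that \eqref{Q} has exactly one solution $U$ in $\Omega$ which tends to $\infty$ at $\partial\Omega$. The blow-up solutions in $\Omega_j$ decrease to a solution which dominates all solutions in $\Omega$. This maximal solution blows up, so it equals $U$.

Construct $u_m\uparrow u_\infty$ for \eqref{Q} as in the proof of Theorem~\ref{T1}. Each $u_m$ is bounded, and $u_\infty\to\infty$ at every regular point.

\emph{Step 1: $U=u_\infty$.} Let $\delta>0$ be small. For $M=1,2,\dots$, the set
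\[
S_M=\{y\in\partial\Omega:\liminf_{x\to y}u_\infty(x)\le M\}
\]
is a compact subset of $I$. By Lemma~\ref{LE} and outer regularity, there are a solution $w_M$ in $D\setminus S_M$ and a smooth compact set $E_M\subset B_1\setminus\{0\}$ such that
\[
w_M(0)<2^{-M}\delta,\qquad \Cp E_M<2^{-M}\delta,\qquad (w_M)_*>M\ \text{ on }S_M\setminus\operatorname{int}E_M .
\]
Put $\Sigma_j=u_\infty+\sum_{M\le j}(w_M+U_{E_M})$. Let $v_j$ be the solution in $\Omega_j$ with boundary values $\min(U,\Sigma_j)$. For $M\le j$, the comparison principle gives
\[
\max(u_\infty,w_M)\le v_j\le\min(U,\Sigma_j)\quad\text{in }\Omega_j .
\]
If $B\subset E_M$ is a ball, then $v_j=U$ on $B\cap\partial\Omega_j$, and so $U\le v_j+Z_B$ in $B\cap\Omega_j$.

A subsequence of $v_j$ converges to a solution $v$ in $\Omega$. The three lower bounds show that $\liminf v\ge M$ at every point of $\partial\Omega$, for every $M$. By uniqueness, $v=U$. By \eqref{UE}, $U(0)\le u_\infty(0)+N\delta$. Hence $U(0)=u_\infty(0)$, and the Harnack inequality for $U-u_\infty\ge0$ gives $U=u_\infty$.

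\emph{Step 2: condition {\rm(C$'$)}.} Let $S\subset I$ be as in (C$'$), and let $w$ be any solution in $D\setminus S$ which vanishes on $\partial D$. We show that $w(0)=0$.

Given a small $\delta>0$, there are open sets $O$ and $E\subset B_1\setminus\{0\}$ with
\[
S\subset O\Subset B_1,\qquad \overline O\cap F_0\subset E,\qquad \Cp E<\delta .
\]
The set $S'=S\cup((\overline O\cap F)\setminus E)$ is a compact subset of $I$. Let $e$ be the function given by Lemma~\ref{LKE} for $S'$, scaled so that $e(0)<\delta$. Exhaust $E$ by smooth compact sets $E_i$, and let $Y$ be the increasing limit of the $U_{E_i}$.

Let $B\subset O$ be a ball, and fix $m$. We have $e>m$ near $S'$, and the rest of $\partial\Omega\cap\overline B$ lies in the interior of $E_i$ for large $i$. So $u_m\le U_{E_i}+e+Z_B$ in $\Omega\cap B$ for large $i$. By Step 1,
\[
w\le U=u_\infty\le Y+e+Z_B\quad\text{in }\Omega\cap B .
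\]
On $B\setminus(\Omega\cup S')$ we have $Y=\infty$, and $w$ is bounded away from $S$. Covering $S$ by finitely many balls whose doubles lie in $O$, we find a constant $A>0$ with $w\le Y+e+A$ in $D\setminus S'$.

On the compact set $\{e=A+1\}$ we thus have $w<Y+2e$. By compactness, $w\le U_{E_i}+2e$ there for some $i$. The comparison principle in $\{e<A+1\}\setminus E_i$, together with \eqref{UE}, gives $w(0)\le N\delta$. Hence $w(0)=0$.

By the Harnack inequality, $w=0$ in $\Omega$, and so $w_*=0$ on $S$. This applies to each solution provided by Lemma~\ref{LE}. Therefore $\Cp S=0$, which proves (C$'$) and the theorem.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Adams, D.~R., Hedberg, L.~I. (1996). \emph{Function Spaces and Potential Theory}. Springer.

Bauman, P. (1984). Positive solutions of elliptic equations in nondivergence form and their adjoints. \emph{Ark. Mat.} 22.

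Cerutti, M.~C., Escauriaza, L., Fabes, E.~B. (1993). Uniqueness in the Dirichlet problem for some elliptic operators with discontinuous coefficients. \emph{Ann. Mat. Pura Appl.} 163.

Dhersin, J.-S., Le Gall, J.-F. (1997). Wiener's test for super-Brownian motion and the Brownian snake. \emph{Probab. Theory Related Fields} 108.

Dong, H., Kim, S., Safonov, M. (2008). On uniqueness of boundary blow-up solutions of a class of nonlinear elliptic equations. \emph{Comm. Partial Differential Equations} 33; arXiv:0705.2287.

Dynkin, E.~B. (2002). \emph{Diffusions, Superdiffusions and Partial Differential Equations}. Amer. Math. Soc.

Escauriaza, L. (2000). Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form. \emph{Comm. Partial Differential Equations} 25.

Fabes, E.~B., Stroock, D.~W. (1984). The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. \emph{Duke Math. J.} 51.

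Garc\'ia-Meli\'an, J. (2009). Uniqueness of positive solutions for a boundary blow-up problem. \emph{J. Math. Anal. Appl.} 360.

Gilbarg, D., Trudinger, N.~S. (1983). \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer.

Keller, J.~B. (1957). On solutions of $\Delta u=f(u)$. \emph{Comm. Pure Appl. Math.} 10.

Kim, S. (2026). Boundary blow-up solutions: gradient asymptotics and uniqueness. arXiv:2608.17186.

Labutin, D.~A. (2003). Wiener regularity for large solutions of nonlinear equations. \emph{Ark. Mat.} 41.

L\'opez-G\'omez, J., Maire, L., V\'eron, L. (2020). General uniqueness results for large solutions. \emph{Z. Angew. Math. Phys.} 71; arXiv:1912.10861.

Marcus, M., V\'eron, L. (1998). The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case. \emph{Arch. Rational Mech. Anal.} 144.

Marcus, M., V\'eron, L. (2006). Maximal solutions of semilinear elliptic equations with locally integrable forcing term. \emph{Israel J. Math.} 152; arXiv:0805.2529.

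Marcus, M., V\'eron, L. (2007). Maximal solutions of the equation $\Delta u=u^q$ in arbitrary domains. \emph{C. R. Math. Acad. Sci. Paris} 344; arXiv:0805.3787.

Marcus, M., V\'eron, L. (2009). Maximal solutions for $-\Delta u+u^q=0$ in open and finely open sets. \emph{J. Math. Pures Appl.} 91; arXiv:0810.1667.

Osserman, R. (1957). On the inequality $\Delta u\ge f(u)$. \emph{Pacific J. Math.} 7.

\endgroup

\end{document}
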